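\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,bm}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bZZ}{\mathbf{Z}}
\newcommand{\bphi}{\bm{\phi}}
\newcommand{\bpsi}{\bm{\psi}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\myIm}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title[Inverse scattering with measure coefficients]{Inverse scattering on the half-line for energy-dependent Schr\"odinger equations with measure coefficients}
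\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study inverse scattering on the half-line for the equation $-y''+(u'+u^2)y+2kpy=k^2y$ when $u$ and $p$ are finite measures. For $u,p\in L^1\cap L^2$, Hryniv and Manko identified the scattering functions with the unimodular functions of zero winding number in the corresponding algebra of Fourier transforms. We prove that this description is valid for a solid algebra of measures if and only if the algebra is symmetric, and that the scattering map is then a locally bi-Lipschitz homeomorphism. In particular, $u$ and $p$ may be arbitrary sums of integrable functions and summable series of point masses. For the algebra of all finite measures the scattering map remains injective, but both halves of the description fail.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the energy-dependent Schr\"odinger equation
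\begin{equation}\label{eq:EDSE}
 -y''+qy+2kpy=k^2y,\qquad q=u'+u^2,
\end{equation}
on $\bR_+=(0,\infty)$, subject to the boundary condition
\begin{equation}\label{eq:bc}
 \sin\alpha\,y^{[1]}(0)+k\cos\alpha\,y(0)=0,\qquad y^{[1]}:=y'-uy .
\end{equation}
We ask how singular $u$ and $p$ can be if the scattering functions are to admit a description of the classical type. Point masses are of particular interest. Those of $p$ are energy-dependent point interactions, and those of $u$ are jumps of the impedance of a layered medium.

Our standing assumption is that $u$ and $p$ are real finite measures on $\bR_+$. Since $u^2$ need not make sense, we read \eqref{eq:EDSE} in its factorized form, that is, as the following system for $\by=(y_1,y_2)^{\mathrm t}=(y^{[1]}/k,y)^{\mathrm t}$:
\begin{equation}\label{eq:sys}
 \by'=(kJ+N)\by,\qquad
 J:=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
 N:=\begin{pmatrix}-u&2p\\0&u\end{pmatrix}.
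\end{equation}
At an atom $t$ we impose $\by(t+)=e^{N\{t\}}\by(t-)$. This is the rule obtained by spreading the atom uniformly over a shrinking interval.

Put $\be:=(i,1)^{\mathrm t}$. For real $k$, system \eqref{eq:sys} has a unique \emph{Jost solution} $\by(x,k)=e^{ikx}(\be+o(1))$, $x\to\infty$. The \emph{Jost function} and the \emph{scattering function} are
\[
 s(k):=\sin\alpha\,y_1(0,k)+\cos\alpha\,y_2(0,k),\qquad S(k):=s(k)/\overline{s(k)} .
\]
The inverse problem is to decide which functions $S$ occur and to recover $(u,p,\alpha)$ from $S$.

Hryniv and Manko \cite{HM} solved this problem for $u,p\in L^1\cap L^2$ (their Jost function is $ks(k)$). They showed that the scattering functions are the unimodular functions of zero winding number of the form $e^{2i\gamma}+\int F(\zeta)e^{2ik\zeta}\,d\zeta$ with $F\in L^1\cap L^2$, and that $S$ determines $(u,p,\alpha)$.

We let $u$, $p$ and the Fourier transform of $S$ range over a solid algebra $\cN$ of measures (Definition~\ref{def:solid}) and determine exactly when this result persists. By Theorem~\ref{thm:main}, it does if and only if $\cN$ is symmetric. Thus the $L^2$ hypothesis can be dropped, any summable family of atoms can be added, even a dense one, and some singular continuous measures are allowed as well. No smallness or solvability condition is imposed on $S$, and the reconstruction is locally Lipschitz in the total variation norm. Uniqueness holds for all finite measures. The description does not: for that class it is neither necessary nor sufficient (Theorem~\ref{thm:main} and Proposition~\ref{pro:M}). As in \cite{HM}, the Miura form of $q$ excludes bound states, and we do not treat them.

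The inverse scattering theory of \eqref{eq:EDSE} with regular potentials was developed by Jaulent and Jean \cite{JJ}, Sattinger and Szmigielski \cite{SS}, and Kamimura \cite{Kam}. The paper \cite{HM} rests on a reduction to the ZS-AKNS systems studied in \cite{HM2}. Korotyaev, Mantile and Mokeev \cite{KMM} used the same reduction to describe the scattering functions and resonances for compactly supported $u,p\in L^2$.

Discontinuous impedances, which correspond to $p=0$, were studied by Albeverio, Hryniv, Mykytyuk and Perry \cite{AHMP,AHM}, who raised the problem of treating the continuous and the step-like cases in one theory. Gibson \cite{Gib} developed such a theory for piecewise absolutely continuous impedances with finitely many jumps. Zeng \cite{Zen} related Dirac operators with measure potentials to canonical systems and studied a Gelfand--Levitan condition for them; see also Bessonov and Gubkin \cite{BG}. For atoms on a lattice and for integrable functions, our equivalence is a scattering form of the classical theorems of Baxter \cite{Bax} and Krein \cite{Kre,Den}, respectively; see \cite{AMO} for recent quantitative work on the former.

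Our reconstruction applies Krein's equation to mollified data. The main new tool is Lemma~\ref{lem:key}, which makes the estimates uniform in the mollification. It states that cut-offs inserted between the factors of a convolution power do not increase its exponential rate of growth. For atomic measures, statements of this kind go back to Bochner and Phillips \cite{BP} and to the Wiener lemmas for convolution-dominated operators \cite{Bas,GKW,Kur}; we prove it for every finite measure. The negative results are instances of the Wiener--Pitt phenomenon \cite{WP} and use \v{S}reider's generalized characters \cite{Sre}.

Section~\ref{sec:prelim} collects facts about measure algebras, rewrites \eqref{eq:sys} as a canonical system and constructs the Jost solutions. Section~\ref{sec:direct} deals with the direct problem. Section~\ref{sec:inverse} contains the main theorem, its proof and the reconstruction algorithm.

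\section{Preliminaries}\label{sec:prelim}

\subsection{Algebras of measures}\label{ssec:alg}

Let $M$ be the convolution algebra of finite complex Borel measures on $\bR$, with the total variation norm. For $\mu\in M$ we write $\mu_c$ for the continuous part and set
\[
 \hat\mu(k):=\int e^{2ikt}\,\mu(dt),\qquad
 \tilde\mu(D):=\overline{\mu(-D)},\qquad
 r(\mu):=\lim_{n\to\infty}\|\mu^{*n}\|^{1/n}.
\]
The transform of $\tilde\mu$ is $\overline{\hat\mu}$. A \emph{character} of a Banach algebra is a nonzero multiplicative linear functional.

\begin{definition}\label{def:solid}
A \emph{solid algebra} is a closed subalgebra $\cN\subset M$ that contains $\delta_0$ and contains, together with $\mu$, the measure $\tilde\mu$ and every $\nu\in M$ with $\nu\ll|\mu|$. It is \emph{symmetric} if $\chi(\tilde\mu)=\overline{\chi(\mu)}$ for all $\mu\in\cN$ and all characters $\chi$ of $\cN$.
\end{definition}

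These are the unital self-adjoint $L$-subalgebras of harmonic analysis. We identify $\cN$ with the algebra $\widehat\cN$ of its transforms, and write $\widehat\cN_+$ for the transforms of the measures in $\cN$ supported in $[0,\infty)$. By $\cP(\cN)$ we denote the set of triples $(u,p,\alpha)$, where $u,p\in\cN$ are real measures concentrated on $\bR_+$ and $\alpha\in\bR/\pi\bZ$.

If $\delta_t\in\cN$, then $|\chi(\delta_{\pm t})|\le1$ and $\chi(\delta_t)\chi(\delta_{-t})=1$. Hence the symmetry relation always holds for atomic measures. If $L^1\subset\cN$, then a character that does not vanish on this ideal has the form $\mu\mapsto\hat\mu(k)$ with real $k$. It follows that these solid algebras are symmetric:
\begin{itemize}
\item $\bC\delta_0+L^1(\bR)$;
\item $\ell^1(\Lambda)$, the atomic measures on any subgroup $\Lambda$ of $\bR$;
\item $\ell^1(\bR)+L^1(\bR)$, the measures without singular continuous part;
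\item $\ell^1(\bR)+\mathcal R$, where $\mathcal R$ is the closure of the ideal of those $\mu$ for which some power $|\mu|^{*n}$ lies in $L^1$.
\end{itemize}
The ideal $\mathcal R$ contains singular continuous measures \cite{WW}.

We shall use two known results about $M$. The second shows that $M$ is not symmetric.

\begin{proposition}\label{pro:known}
\textup{(i) (Taylor \cite{Tay})} Every invertible element of $\widehat M$ has the form $e^{ick}\bigl(\frac{k-i}{k+i}\bigr)^ne^{\hat\mu(k)}$ with $c\in\bR$, $n\in\bZ$ and $\mu\in M$.

\textup{(ii) (Hewitt and Kakutani \cite{HK}; see \cite[Ch.~5]{Rud})} Let $P\subset\bR$ be a Cantor set that is linearly independent over $\mathbb Q$. Every linear functional of norm at most $1$ on the space of continuous measures concentrated on $P\cup(-P)$ extends to a character of $M$.
\end{proposition}

\subsection{Transformation to a canonical system}\label{ssec:can}

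A solution of \eqref{eq:sys} is a right-continuous function on $[0,\infty)$, locally of bounded variation, such that
\[
 d\by=kJ\by\,dx+B(dx)\,\by,\qquad B:=N_c+\sum_t\bigl(I-e^{-N\{t\}}\bigr)\delta_t .
\]
For $k=0$, the matrix solution that tends to $I$ at infinity is
\begin{equation}\label{eq:G}
 G=\begin{pmatrix}\rho^{-1}&\rho^{-1}\omega\\0&\rho\end{pmatrix},\qquad
 \rho(x):=e^{-u((x,\infty))},\quad
 \omega(x):=-2\int_{(x,\infty)}\varrho\,dp ,
\end{equation}
where $\varrho(t):=\int_0^1\rho(t-)^{2-2\xi}\rho(t)^{2\xi}\,d\xi$. Since $\det G=1$, we have $G^{-1}J=JG^{\mathrm t}$. The substitution $\by=G\bz$ therefore turns \eqref{eq:sys} into the canonical system
\begin{equation}\label{eq:can}
 \bz'=kJH\bz,\qquad H:=G^{\mathrm t}G,
\end{equation}
for an absolutely continuous $\bz$. In particular, initial value problems for \eqref{eq:sys} are uniquely solvable, and the determinant of two solutions is constant.

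Let $\cH(\cN)$ be the set of right-continuous functions $H$ on $[0,\infty)$ with real positive definite $2\times2$ values such that $\det H=1$, $H(\infty)=I$, and the entries of $dH$ are measures from $\cN$ concentrated on $\bR_+$. The coefficients are recovered from $H$ by
\begin{equation}\label{eq:recover}
 \rho=H_{11}^{-1/2},\qquad \omega=H_{12}/H_{11},\qquad u=d\log\rho,\qquad p=\frac{d\omega}{2\varrho}.
\end{equation}
All the operations in \eqref{eq:G} and \eqref{eq:recover} are smooth, so $|u|+|p|$ and $|dH|$ are bounded by constant multiples of each other. Hence $(u,p)\mapsto H$ is a bijection from the real pairs in $\cN$ concentrated on $\bR_+$ onto $\cH(\cN)$. This map and its inverse are Lipschitz on bounded sets in the total variation norm.

\subsection{Jost solutions}

\begin{lemma}\label{lem:jost}
Let $(u,p,\alpha)\in\cP(\cN)$ and $\myIm k\ge0$. The following hold with $C$ depending only on a bound for $\|u\|+\|p\|$.
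\begin{itemize}
\item[(i)] System \eqref{eq:sys} has a solution $\by(x,k)=e^{ikx}\bv(x,k)$ with
\[
|\bv(x,k)-\be|\le C\,(|u|+|p|)((x,\infty)).
\]
\item[(ii)] The entries of $\bv(x,\cdot)$ lie in $\widehat M_+$. Those of $\bv(0,\cdot)$ lie in $\widehat\cN_+$ and are Lipschitz functions of $(u,p)$ on bounded sets.
\item[(iii)] Every solution $\bphi$ of \eqref{eq:sys} satisfies $|\bphi(x)|\le Ce^{x\myIm k}|\bphi(0)|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Pi_\pm:=(I\mp iJ)/2$ be the orthogonal projections onto $\be$ and $\overline\be$. Variation of constants leads to
\begin{equation}\label{eq:volterra}
 \bv(x)=\be-\int_{(x,\infty)}\bigl(\Pi_++e^{2ik(t-x)}\Pi_-\bigr)B(dt)\,\bv(t).
\end{equation}
The $n$th term of the iteration series is an integral over $x=t_0<t_1<\dots<t_n$, and is bounded by $\sqrt2\,|B|((x,\infty))^n/n!$. This gives (i).

The same term is a sum over $(\epsilon_j)\in\{0,1\}^n$ of transforms of measures of norm at most $\sqrt2\,\|B\|^n/n!$. Each is the image of a measure dominated by $\sqrt2\,|B|^{\otimes n}$ under the nonnegative function $\sum_j\epsilon_j(t_j-t_{j-1})$. For $x=0$ this function is a linear form in $t_1,\dots,t_n$ with coefficients $0,\pm1$. The image is then dominated by a multiple of a convolution of copies of $\delta_0$, $|B|$ and the reflection of $|B|$, so it lies in $\cN$. As the term is $n$-linear in $B$, (ii) follows.

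For (iii), iterate the integral equation on $(0,x]$, written with $\bphi(t-)$ and the jumps $e^{N\{t\}}-I$, and use $\|e^{kxJ}\|=e^{x\myIm k}$.
\end{proof}

For real $k$ the function $\overline\by$ is also a solution, and $\det[\by,\overline\by]=2i$. Hence the Jost solution is unique. The Jost solution $\bZZ:=G^{-1}\by$ of \eqref{eq:can} satisfies $\bZZ(x,0)=\be$ and
\begin{equation}\label{eq:tail}
 |\bZZ(x,k)-e^{ikx}\be|\le C\,|dH|((x,\infty)),\qquad k\in\bR .
\end{equation}
For real $k$, the fundamental matrix of \eqref{eq:can} normalized at $0$ and its inverse are bounded by $C$. Here $C$ depends only on a bound for $\|dH\|$.

\section{Direct scattering problem}\label{sec:direct}

\subsection{The scattering function}

Let $\bphi$ be the solution of \eqref{eq:sys} with $\bphi(0,k)=(\cos\alpha,-\sin\alpha)^{\mathrm t}$. It satisfies the boundary condition and is entire in $k$. We have $s=\det[\bphi,\by]$, and for real $k$
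\begin{equation}\label{eq:phi}
 2i\bphi=\overline s\,\by-s\,\overline\by .
\end{equation}
Write $H^\infty$ for the bounded analytic functions in the upper half-plane, and set
\begin{equation}\label{eq:gamma0}
 \gamma_0:=\alpha+p_c(\bR_+)+\sum_t\arctan\Bigl(p\{t\}\,\frac{\tanh u\{t\}}{u\{t\}}\Bigr),
\end{equation}
where the fraction is $1$ if $u\{t\}=0$.

\begin{lemma}\label{lem:s}
Let $(u,p,\alpha)\in\cP(\cN)$. Then $s\in\widehat\cN_+$, and:
\begin{itemize}
\item[(i)] no character of $\widehat\cN$ vanishes at both $s$ and $\overline s$;
\item[(ii)] $1/s\in H^\infty$;
\item[(iii)] $s(i\infty):=\lim_{\kappa\to+\infty}s(i\kappa)$ is a positive multiple of $e^{i\gamma_0}$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:jost}, $s$ and $s^\perp:=\cos\alpha\,y_1(0,\cdot)-\sin\alpha\,y_2(0,\cdot)$ lie in $\widehat\cN_+$. The identity $\det[\by,\overline\by]=2i$ reads $s^\perp\overline s-s\,\overline{s^\perp}=2i$. This proves (i), and also the bound $|s|\ge1/|s^\perp|$ on $\bR$.

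Let $s_\tau$, $0\le\tau\le1$, be the Jost function of $(\tau u,\tau p,\alpha)$. This is a continuous path in $\widehat\cN_+$ starting at $e^{i\alpha}$, and $|s_\tau|\ge c>0$ on $\bR$ uniformly in $\tau$. If $1/s_\tau\in H^\infty$, then $|s_\tau|\ge c$ in the whole half-plane, so $1/s_{\tau'}\in H^\infty$ whenever $\|s_\tau-s_{\tau'}\|<c$. Finitely many such steps give (ii).

As $k\to i\infty$, the terms of the series for \eqref{eq:volterra} that contain $\Pi_-$ tend to zero. The others add up to $e^{-\beta_c(\bR_+)}\prod_t(1-\beta\{t\})\,\be$, where $\beta:=\frac12\be^*B\be$. A direct computation gives $\beta_c=-ip_c$ and $1-\beta\{t\}=\cosh u\{t\}+ip\{t\}\sinh u\{t\}/u\{t\}$. This proves (iii).
\end{proof}

\subsection{The class $\cS(\cN)$}

In the presence of atoms, $S$ need not have a limit at infinity. For a continuous unimodular $S$ we therefore take a continuous branch of $\arg S$ and define the \emph{winding number} by averaging:
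\[
 W(S):=\lim_{R\to\infty}\frac1{2\pi R}\int_0^R\bigl(\arg S(k)-\arg S(-k)\bigr)\,dk .
\]
This is the usual winding number if $S(+\infty)$ and $S(-\infty)$ exist and coincide.

\begin{definition}
The class $\cS(\cN)$ consists of all $S\in\widehat\cN$ with $|S|=1$ on $\bR$ and $W(S)=0$.
\end{definition}

\begin{lemma}\label{lem:log}
A function $S$ belongs to $\cS(\cN)$ if and only if $S=e^{i\hat\mu}$ for some $\mu=\tilde\mu\in\cN$.
\end{lemma}

\begin{proof}
For every $\mu\in M$, the averages of $\hat\mu(k)$ and of $\hat\mu(-k)$ over $[0,R]$ both tend to $\mu\{0\}$. This proves the ``if'' part.

Let $S\in\cS(\cN)$. As $S\overline S=1$, Proposition~\ref{pro:known}(i) applies. In its notation, $W(S)$ is infinite if $c\ne0$ and equals $n$ if $c=0$. Hence $S=e^{i\hat\mu}$ with $\mu\in M$ and $\hat\mu$ real. For small $\kappa$, the function $S(\cdot+\kappa)\overline S$ is close to $1$ in $\widehat\cN$ and so has a logarithm there. This logarithm differs from $i\hat\mu(\cdot+\kappa)-i\hat\mu$ by a constant, whence $(e^{2i\kappa t}-1)\mu\in\cN$. Taking two incommensurable values of $\kappa$ and using solidity, we get $\mu\in\cN$.
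\end{proof}

For $S=e^{i\hat\mu}\in\cS(\cN)$ we put $\gamma:=\frac12\mu\{0\}$. This is half the mean value of $\arg S$, and is defined modulo $\pi$.

\section{Inverse scattering for energy-dependent Schr\"odinger equations}\label{sec:inverse}

We give $\cP(\cN)$ the product of the total variation metrics and the metric of the circle, and $\cS(\cN)$ the metric of $\widehat\cN$.

\begin{theorem}\label{thm:main}
Let $\cN$ be a solid algebra. The scattering map $(u,p,\alpha)\mapsto S$ is injective on $\cP(\cN)$, and the following statements are equivalent:
\begin{itemize}
\item[(a)] $\cN$ is symmetric;
\item[(b)] a function is the scattering function of a triple in $\cP(\cN)$ if and only if it belongs to $\cS(\cN)$;
\item[(c)] the scattering function of every triple $(u,0,\alpha)\in\cP(\cN)$ belongs to $\widehat\cN$.
\end{itemize}
When they hold, the scattering map $\cP(\cN)\to\cS(\cN)$ and its inverse are locally Lipschitz, and $\gamma\equiv\gamma_0\pmod\pi$.
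\end{theorem}

For $\cN=\bC\delta_0+L^1$ this is the theorem of \cite{HM} with the $L^2$ conditions removed, and $\gamma_0=\alpha+\int p$. For $\cN=\ell^1+L^1$ it says that the triples whose coefficients have no singular continuous part correspond bijectively to the functions
\[
 S(k)=\sum_jc_je^{2ik\zeta_j}+\int_\bR F(\zeta)e^{2ik\zeta}\,d\zeta,\qquad
 \zeta_j\in\bR,\quad\sum_j|c_j|<\infty,\quad F\in L^1(\bR),
\]
with $|S|=1$ and $W(S)=0$.

The implication (b)$\Rightarrow$(c) is trivial. We prove in turn necessity, uniqueness and existence, which give injectivity and (a)$\Rightarrow$(b); then continuity; and finally sharpness, which is (c)$\Rightarrow$(a). For $S=e^{i\hat\mu}\in\cS(\cN)$ and a real constant $L$ we use the notation
\begin{equation}\label{eq:sstar}
 \mu_+:=\mu|_{\bR_+}+\tfrac12\mu\{0\}\delta_0,\qquad
 s_*:=\exp\bigl(\tfrac12L+i\hat\mu_+\bigr),\qquad
 \lambda:=i(\tilde\mu_+-\mu_+).
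\end{equation}
Then $s_*^{\pm1}\in\widehat\cN_+$, $S=s_*/\overline{s_*}$, $\lambda=\tilde\lambda$ and $|s_*|^{-2}=e^{\hat\lambda-L}$ on $\bR$.

\begin{proof}[Proof of necessity]
Let $\cN$ be symmetric. If a character vanished at $s$, it would vanish at $\overline s$, contrary to Lemma~\ref{lem:s}(i). So $s$ is invertible in $\widehat\cN$. The same is true along the path $s_\tau$, which starts at a constant. Hence $s$ has a logarithm in $\widehat\cN$, and $S\in\cS(\cN)$ by Lemma~\ref{lem:log}.

The function $s/s_*$ lies in $H^\infty$ and is continuous and real on $\bR$. By reflection and Liouville's theorem it is a real constant. Since $s_*(i\infty)=e^{L/2+i\gamma}$, Lemma~\ref{lem:s}(iii) gives $\gamma\equiv\gamma_0\pmod\pi$.
\end{proof}

\begin{proof}[Proof of uniqueness]
We use the classical Liouville argument, which does not need symmetry. Suppose that two triples, indexed by $j=1,2$, have the same $S$. Put $Y_j:=[\by_j,\overline{\by_j}]$ and $\Phi_j:=[\bphi_j/s_j,\by_j]$. By \eqref{eq:phi}, $\Phi_j$ is $Y_j$ multiplied on the right by a matrix that depends only on $S$. Hence for real $k$
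\[
 D(x,k):=\Phi_1\Phi_2^{-1}=Y_1Y_2^{-1},
\]
and this matrix is real. As $\det\Phi_2=1$, each entry of $D$ is a sum of products of a component of $\bphi_j/s_j$ and a component of $\by_{3-j}$. By Lemmas~\ref{lem:jost} and~\ref{lem:s}(ii), $D(x,\cdot)$ is bounded and analytic in the upper half-plane and continuous up to $\bR$. It is therefore constant, so that $D(x,k)=D(x,0)=G_1(x)G_2(x)^{-1}$.

It follows that $\bZZ_1=\bZZ_2$. For real $k\neq0$ the vectors $\bZZ_1$ and $\overline{\bZZ_1}$ are independent, so \eqref{eq:can} gives $H_1=H_2$. By \eqref{eq:recover}, the pairs $(u_j,p_j)$ coincide. Then $D=I$, so the vectors $\bphi_j(0)$ are parallel and $\alpha_1\equiv\alpha_2\pmod\pi$.
\end{proof}

The existence proof depends on the next lemma. Let $h\in M$, and let $b=(b_1,\dots,b_n)$ be Borel functions on $\bR^2$ with $|b_j|\le1$. Writing $\sigma_j:=x_1+\dots+x_j$, we define a measure $h_n[b]$ on $\bR$ by
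\[
 \int F\,dh_n[b]=\int F(\sigma_n)\prod_{j=1}^nb_j(\sigma_j,\sigma_n)\,h(dx_1)\cdots h(dx_n).
\]
If all $b_j=1$, this is $h^{*n}$.

\begin{lemma}\label{lem:key}
Let $h\in M$ and $\theta>r(h)$. There are a constant $C$ and positive measures $g_n\le|h|^{*n}$ such that $\|g_n\|\le C\theta^n$ and $|h_n[b]|\le g_n$ for all $n\ge1$ and all $b$.
\end{lemma}

\begin{proof}
Two systems $b$ can be glued along any Borel partition of the second variable. Hence the measures $|h_n[b]|\le|h|^{*n}$ form an upward directed family, and their least upper bound $g_n$ has norm $\sup_b\|h_n[b]\|$. A unimodular function of $\sigma_n$ can be absorbed into $b_n$, so it suffices to prove that
\begin{equation}\label{eq:goal}
 |h_n[b](\bR)|\le C\theta^n .
\end{equation}

By scaling we may assume that $h=f\nu$, where $\nu$ is a probability measure and $|f|=1$. Fix $\theta_0\in(r(h),\theta)$. Choose $m\ge1$ and a probability measure $\nu_0$ with $|h^{*m}|\le\theta_0^m\nu_0$. Then choose an integer $K$ and $\tau\in(0,1)$ such that
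\begin{equation}\label{eq:K}
 \theta_0^{2m}+2m^2/K\le(\tau\theta)^{2m}.
\end{equation}
Introduce the finite measures
\[
 \fm_0:=\sum_{l\ge0}\tau^l\nu_0^{*l},\qquad
 \fm:=\fm_0*\Bigl(\sum_{l\ge0}\tau^l\nu^{*l}\Bigr)^{*K}.
\]
They satisfy $\fm\ge\delta_0$, $\tau\,\nu*\fm\le\fm$ and $\tau\,\nu_0*\fm\le\fm$. Let $\cL:=L^2(\fm\otimes\fm)$.

\emph{Step 1.} We claim that the form
\[
 \mathcal B(c,c'):=\int c(\xi,\eta+x)\,\overline{c'(\xi+x,\eta)}\,h(dx)\,\fm(d\xi)\,\fm(d\eta)
\]
has norm at most $\theta$ on $\cL$. We shall write it as a compression of a normal operator.

Let $\Omega$ be the product of three measure spaces:
\begin{itemize}
\item a probability space carrying independent random variables $X_{\kappa,l}$ with law $\nu$, where $1\le\kappa\le K$ and $l\in\bZ$;
\item the set of $\bn\in\{0,1,\dots\}^K$, with weights $\tau^{n_1+\dots+n_K}$;
\item the plane of points $(\xi_0,\eta_0)$, with the measure $\fm_0\otimes\fm_0$.
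\end{itemize}
For $\bl\in\bZ^K$ with $0\le\bl\le\bn$ coordinatewise, set
\[
 \xi(\bl):=\xi_0+\sum_\kappa\sum_{0<l\le l_\kappa}X_{\kappa,l},\qquad
 \eta(\bl):=\eta_0+\sum_\kappa\sum_{l_\kappa<l\le n_\kappa}X_{\kappa,l}.
\]
Define $V\colon\cL\to L^2(\Omega\times\bZ^K)$ by $(Vc)(\bl):=c(\xi(\bl),\eta(\bl))$ if $0\le\bl\le\bn$, and $(Vc)(\bl):=0$ otherwise. Summing independently over $\bl\ge0$ and $\bn-\bl\ge0$, we see that $V$ is an isometry.

Let $\mathbf 1_I$ be the indicator vector of $I\subset\{1,\dots,K\}$. The operators
\[
 (U_\kappa F)(\bl):=f(X_{\kappa,l_\kappa})\,F(\bl-\mathbf 1_{\{\kappa\}})
\]
are commuting unitaries, so $U:=K^{-1}\sum_\kappa U_\kappa$ is normal. Only those $\bl$ with $\mathbf 1_{\{\kappa\}}\le\bl\le\bn$ contribute to $\langle U_\kappa Vc,Vc'\rangle$. Put $x=X_{\kappa,l_\kappa}$, $\xi=\xi(\bl-\mathbf 1_{\{\kappa\}})$ and $\eta=\eta(\bl)$, and sum independently over $\bl-\mathbf 1_{\{\kappa\}}\ge0$ and $\bn-\bl\ge0$. This gives $\tau\mathcal B(c,c')$ for each $\kappa$, and so
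\begin{equation}\label{eq:compress}
 \langle UVc,Vc'\rangle=\tau\mathcal B(c,c').
\end{equation}

Now let $I$ and $I'$ be disjoint sets of $m$ indices each, and let $U_I:=\prod_{\kappa\in I}U_\kappa$. Only those $\bl$ with $\mathbf 1_{I\cup I'}\le\bl\le\bn$ contribute to $\langle U_IVc,U_{I'}Vc\rangle$. Let $x$ and $x'$ be the sums of $X_{\kappa,l_\kappa}$ over $I$ and over $I'$, and put $\xi=\xi(\bl-\mathbf 1_{I\cup I'})$, $\eta=\eta(\bl)$. The same summation shows that this inner product equals
\[
 \tau^{2m}\int c(\xi+x',\eta+x)\,\overline{c(\xi+x,\eta+x')}\,
 h^{*m}(dx)\,\overline{h^{*m}}(dx')\,\fm(d\xi)\,\fm(d\eta).
\]
By the Cauchy--Schwarz inequality, its modulus is at most
\[
 (\tau\theta_0)^{2m}\int|c|^2\,d\bigl((\nu_0*\fm)\otimes(\nu_0*\fm)\bigr)\le\theta_0^{2m}\|c\|^2 .
\]

Let $\|c\|=1$. Expand $\|U^mVc\|^2$ as an average over $2m$-tuples of indices. The proportion of tuples with a repeated index is at most $2m^2/K$, and each of them gives a term of modulus at most $1$. By \eqref{eq:K}, $\|U^mVc\|\le(\tau\theta)^m$. Since $U$ is normal, the spectral theorem and Jensen's inequality give $\|UVc\|\le\|U^mVc\|^{1/m}\le\tau\theta$. With \eqref{eq:compress}, this proves the claim.

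\emph{Step 2.} Let $T$ be the operator on $\cL$ with $\langle Tc,c'\rangle=\mathcal B(c,c')$, so that $\|T\|\le\theta$. For $c_0\in\cL$ and bounded Borel $c_1,\dots,c_n$, put $\sigma_0:=0$ and
\[
 \Lambda_n(c_0,\dots,c_n):=\int\prod_{j=0}^nc_j(\xi+\sigma_j,\eta+\sigma_n-\sigma_j)\,
 \fm(d\xi)\,h(dx_1)\cdots h(dx_n)\,\fm(d\eta).
\]
Testing the definition of $T$ on products of indicators of rational intervals shows the following. For $\fm$-almost every $\eta'$, the identity
\[
 \int c_0(\xi,\eta'+x)F(\xi+x)\,h(dx)\,\fm(d\xi)=\int(Tc_0)(\xi,\eta')F(\xi)\,\fm(d\xi)
\]
holds for all bounded Borel $F$. As $\nu^{*(n-1)}*\fm\ll\fm$, we may use it with $\eta'=\eta+x_2+\dots+x_n$ to integrate out $x_1$. The result is
\[
 \Lambda_n(c_0,c_1,\dots,c_n)=\Lambda_{n-1}(c_1\cdot Tc_0,c_2,\dots,c_n).
\]
By induction, $|\Lambda_n|\le\theta^n\|\fm\|^2$ whenever all $|c_j|\le1$.

Take for $c_0$ the indicator of $\{\xi=0\}$, take $c_j(\xi,\eta)=b_j(\xi,\xi+\eta)$ for $j\geq1$, and multiply $c_n$ by the indicator of $\{\eta=0\}$. Then $\Lambda_n=\fm\{0\}^2\,h_n[b](\bR)$. Since $\fm\{0\}\ge1$, \eqref{eq:goal} follows.
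\end{proof}

\begin{proof}[Proof of existence]
Let $\cN$ be symmetric and $S\in\cS(\cN)$. In \eqref{eq:sstar} take $L>\|\lambda\|$, and define $h=\tilde h\in\cN$ by
\begin{equation}\label{eq:h}
 1-\hat h=|s_*|^{-2}=e^{\hat\lambda-L}.
\end{equation}
Every character is real at $\lambda$, so the spectrum of $h$ is a compact subset of $(0,1)$, and $r(h)<1$. This is the only use of symmetry in the existence proof. Apply Lemma~\ref{lem:key} with some $\theta\in(r(h),1)$. By solidity, $\fg:=\sum_ng_n$ belongs to $\cN$.

\emph{Step 1: Krein's equation.} Let $\varphi_\eps=\eps^{-1}\varphi(\cdot/\eps)$, where $\varphi\in C_0^\infty(\bR)$ is even, nonnegative and of integral $1$. Put $h_\eps:=h*\varphi_\eps$. This is a smooth function in $L^1\cap L^2$ with $h_\eps(-t)=\overline{h_\eps(t)}$ and $|\hat h_\eps|\le r(h)<1$. Hence for every $x>0$ the equation
\begin{equation}\label{eq:krein}
 \Gamma_\eps(x,t)-\int_0^xh_\eps(t-\xi)\Gamma_\eps(x,\xi)\,d\xi=h_\eps(t),\qquad 0\le t\le x,
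\end{equation}
has a unique solution. It is given by the Neumann series and is smooth in $(x,t)$.

Set $A_\eps(x):=\Gamma_\eps(x,x)$. The $n$th term of the series for $A_\eps$ is the density of $(h_\eps)_n[b]$, where each $b_j(\sigma,x)$ is the indicator of $\{0\le\sigma\le x\}$. Freezing the variables of the $n$ mollifiers, we get
\begin{equation}\label{eq:average}
 (h_\eps)_n[b]=\int\delta_{t_1+\dots+t_n}*h_n[b^t]\,\prod_{j=1}^n\varphi_\eps(t_j)\,dt_1\cdots dt_n ,
\end{equation}
where $b^t_j(\sigma,x):=b_j(\sigma+t_1+\dots+t_j,\,x+t_1+\dots+t_n)$. Therefore
\begin{equation}\label{eq:dom}
 |A_\eps(x)|\,dx\le\fg_\eps:=\sum_ng_n*\varphi_\eps^{*n},\qquad \|A_\eps\|_{L^1}\le\|\fg\| .
\end{equation}
As $\eps\to0$, the measures $\fg_\eps$ converge to $\fg$ against bounded continuous functions. In particular, their tails are uniformly small.

\emph{Step 2: the approximating systems.} The computations in this step are Krein's \cite{Kre,Den}. The function $t\mapsto\overline{\Gamma_\eps(x,x-t)}$ solves \eqref{eq:krein} with right-hand side $h_\eps(t-x)$. Differentiating \eqref{eq:krein} in $x$ therefore gives
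\[
 \partial_x\Gamma_\eps(x,t)=A_\eps(x)\overline{\Gamma_\eps(x,x-t)}.
\]
For real $k$, the function $E_\eps(x,k):=1+\int_0^x\Gamma_\eps(x,t)e^{2ikt}\,dt$ thus satisfies
\begin{equation}\label{eq:E}
 \partial_xE_\eps=A_\eps(x)e^{2ikx}\,\overline{E_\eps},\qquad E_\eps(0,k)=1 .
\end{equation}
By Gronwall's inequality, $1+\|\Gamma_\eps(x,\cdot)\|_{L^1}\le e^{\|\fg\|}$, and $\Gamma_\eps(x,\cdot)$, extended by zero, converges in $L^1$ as $x\to\infty$. Let $E_\eps(\infty,k)$ be the limit of $E_\eps$.

Passing to the limit in \eqref{eq:krein}, we find that $(1-\hat h_\eps)E_\eps(\infty,\cdot)-1$ is the transform of an integrable function supported in $(-\infty,0]$. The same is then true of $(1-\hat h_\eps)|E_\eps(\infty,\cdot)|^2-1$. This function is real, so it vanishes:
\begin{equation}\label{eq:modulus}
 |E_\eps(\infty,k)|^{-2}=1-\hat h_\eps(k).
\end{equation}
Since $\hat h_\eps(0)=\hat h(0)$, the number $\vartheta_\eps:=s_*(0)/E_\eps(\infty,0)$ is unimodular.

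Define a real vector $\bpsi$ by $\psi_1-i\psi_2=\vartheta_\eps e^{-ikx}E_\eps$. By \eqref{eq:E},
\begin{equation}\label{eq:Q}
 \bpsi'=(kJ+Q_\eps)\bpsi,\qquad
 Q_\eps:=\begin{pmatrix}q_1&-q_2\\-q_2&-q_1\end{pmatrix},\quad q_1+iq_2:=\vartheta_\eps^2A_\eps .
\end{equation}
Let $G_\eps'=Q_\eps G_\eps$, $G_\eps(\infty)=I$, and $H_\eps:=G_\eps^{\mathrm t}G_\eps$. Then $H_\eps\in\cH(M)$, and by \eqref{eq:dom} we have $|dH_\eps|\le C\fg_\eps$ with $C$ independent of $\eps$.

The function $G_\eps^{-1}\bpsi$ solves \eqref{eq:can} with $H=H_\eps$, and its initial value $\ba$ is real and independent of $k$. If $\bZZ_\eps$ is the Jost solution of that system, then
\begin{equation}\label{eq:jost-eps}
 \det[\ba,\bZZ_\eps(0,k)]=\lim_{x\to\infty}\det[\bpsi(x,k),e^{ikx}\be]=\vartheta_\eps E_\eps(\infty,k).
\end{equation}
At $k=0$ this gives $a_1-ia_2=s_*(0)$, so $\ba$ is also independent of $\eps$.

\emph{Step 3: passage to the limit.} By Helly's theorem, along some sequence $\eps\to0$ the functions $H_\eps$ converge boundedly almost everywhere to a right-continuous $H$ of bounded variation. The properties of $\fg_\eps$ give $|dH|\le C\fg$ on $\bR_+$ and $H(\infty)=I$. Thus $H\in\cH(\cN)$. Define $u,p\in\cN$ by \eqref{eq:recover}, and let $G$ and $\bZZ$ correspond to this pair.

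Fix a real $k$. The fundamental matrices of the systems with $H_\eps$ converge on each bounded interval to that of the system with $H$. They and their inverses are uniformly bounded on $\bR_+$, and the right-hand side of \eqref{eq:tail} is small for large $x$ uniformly in $\eps$. Hence $\bZZ_\eps(0,k)\to\bZZ(0,k)$.

Finally, define $\alpha$ by
\begin{equation}\label{eq:alpha}
 G(0)\ba=c\,(\cos\alpha,-\sin\alpha)^{\mathrm t},\qquad c>0 .
\end{equation}
The Jost function of $(u,p,\alpha)$ satisfies $cs(k)=\det[\ba,\bZZ(0,k)]$. By \eqref{eq:h}, \eqref{eq:modulus} and \eqref{eq:jost-eps}, we have $|cs|=|s_*|$ on $\bR$ and $cs(0)=s_*(0)$. Both $s$ and $s_*$ are invertible in $H^\infty$, so the maximum principle gives $cs=s_*$. Thus $S$ is the scattering function of $(u,p,\alpha)$.

By uniqueness, $H$ does not depend on the sequence chosen. Hence $H_\eps\to H$ in $L^1_{\mathrm{loc}}$ as $\eps\to0$.
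\end{proof}

\begin{proof}[Proof of continuity]
The direct map is locally Lipschitz by Lemma~\ref{lem:jost}(ii), because $\overline s$ is invertible in $\widehat\cN$.

Near a given $S\in\cS(\cN)$ we can choose $\mu$ as a Lipschitz function of $S$ and keep $L$ fixed. Then $h$ and $s_*(0)$ are Lipschitz functions of $S$. Let $h'=h+e$, and put $g_0:=\delta_0$. Expand the $n$-fold product measure of $h'$ and freeze the variables integrated against $e$. What remains is a translate of a measure of the form $h_{n-l}[b']$. Hence, for all $b$,
\[
 \|h'_n[b]-h_n[b]\|\le\sum_{l=1}^n\binom nl\|g_{n-l}\|\,\|e\|^l\le C\bigl((\theta+\|e\|)^n-\theta^n\bigr).
\]
So the bound of Lemma~\ref{lem:key} holds with common constants $C$ and $\theta<1$ on a ball around $h$. We can then use the same inequality at each point of a smaller ball. Together with \eqref{eq:average}, it shows that $h\mapsto A_\eps\in L^1$ is Lipschitz there, uniformly in $\eps$.

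By \eqref{eq:E} and \eqref{eq:Q}, the same holds for $\vartheta_\eps$, for $Q_\eps\in L^1$ and for $dH_\eps\in M$ as functions of $S$. Total variation is lower semicontinuous, so $dH$ is a locally Lipschitz function of $S$. It remains to apply \eqref{eq:recover} and \eqref{eq:alpha}.
\end{proof}

\begin{proof}[Proof of sharpness]
Suppose that $\cN$ has a character $\chi$ violating the symmetry relation. The relation holds for atomic measures and is invariant under $\mu\mapsto\tilde\mu$. Hence it fails for some positive continuous $\nu\in\cN$ concentrated on $\bR_+$.

Denote the reflection of $\mu$ by $\check\mu$. There are Borel functions $\chi_1,\chi_2$, bounded by $1$, such that
\[
 \chi(\mu)=\int\chi_1\,d\mu,\qquad \chi(\check\mu)=\int\chi_2\,d\mu\qquad\text{for all }\mu\ll\nu .
\]
The $\nu$-essential range of $(\chi_1,\chi_2)$ contains a point $(c_1,c_2)$ with $c_2\ne\overline{c_1}$. Replacing $\chi$ by $\mu\mapsto\chi(\check\mu)$ if necessary, we may assume that $|c_1|\ge|c_2|$. Let $\omega_0^2=c_1c_2$. There is $R>0$ such that
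\begin{equation}\label{eq:cross}
 |c_1\sinh(\omega_0R)/\omega_0|>|\cosh(\omega_0R)|,
\end{equation}
where the left-hand side is $|c_1|R$ if $\omega_0=0$. Indeed, if $\omega_0$ is not real, this follows from $|c_1|\ge|\omega_0|$ and
\[
 |\cosh\omega_0R|^2-|\sinh\omega_0R|^2=\cos(2R\myIm\omega_0).
\]
If $\omega_0$ is real, then $c_2\ne\overline{c_1}$ forces $|c_1|>|\omega_0|$, and every large $R$ will do.

Let $\nu_\eps$ be the restriction of $\nu$ to the set where $|\chi_j-c_j|<\eps$ for $j=1,2$, normalized to mass $1$. Take $p=0$ and $u=\tau\nu_\eps$ with $0\le\tau\le R$. The matrix $\operatorname{diag}(-1,1)$ interchanges $\be$ and $\overline\be$. So \eqref{eq:volterra} gives $\by(0,k)=y_+(k)\be+y_-(k)\overline\be$, where $y_+$ and $y_-$ are the sums over even and over odd $n\ge0$ of
\[
 (-1)^n\int_{t_1<\dots<t_n}e^{2ik(t_n-t_{n-1}+t_{n-2}-\cdots)}\,u(dt_1)\cdots u(dt_n).
\]
The domain of integration is a countable disjoint union of boxes, and over each box the integral factorizes. Hence the value of $\chi$ on this term is obtained by replacing the exponential with $\chi_1(t_n)\chi_2(t_{n-1})\chi_1(t_{n-2})\cdots$. Since $u$ is continuous, the domain has measure $\tau^n/n!$. As $\eps\to0$ we therefore get
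\[
 \chi(y_+)\to\cosh(\omega_0\tau),\qquad \chi(y_-)\to-c_1\sinh(\omega_0\tau)/\omega_0 .
\]

By \eqref{eq:cross}, we can fix $\eps$ so that $|\chi(y_-)|>|\chi(y_+)|$ at $\tau=R$. The opposite inequality holds at $\tau=0$, so the two moduli agree for some $\tau$. As $s=e^{i\alpha}y_++e^{-i\alpha}y_-$, we can then choose $\alpha$ so that $\chi(s)=0$. If $S$ were in $\widehat\cN$, the identity $\overline s=\overline Ss$ would give $\chi(\overline s)=0$, contradicting Lemma~\ref{lem:s}(i). Thus (c) fails, and the proof of Theorem~\ref{thm:main} is complete.
\end{proof}

Since $M$ is not symmetric, some scattering functions of triples in $\cP(M)$ lie outside $\widehat M$. The opposite inclusion also fails for $M$, though only when the singular continuous part of the phase is large.

\begin{proposition}\label{pro:M}
\textup{(i)} Let $\mu=\tilde\mu\in M$ have singular continuous part of norm less than $\pi/2$. Then $e^{i\hat\mu}$ is the scattering function of a unique triple in $\cP(M)$.

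\textup{(ii)} Some $S\in\cS(M)$ is not the scattering function of any triple in $\cP(M)$.
\end{proposition}

\begin{proof}
(i) The singular continuous parts of $\lambda$ and $\mu$ have the same norm, and $\ell^1+L^1$ is symmetric. Hence $|\myIm\chi(\lambda)|<\pi/2$ for every character $\chi$ of $M$. The spectrum of $e^{\hat\lambda}$ is thus a compact subset of the open right half-plane. For large $L$, the measure in \eqref{eq:h} has $r(h)<1$, and the existence proof applies.

(ii) For a small $\eps>0$, let $\nu$ be a continuous probability measure on a rationally independent Cantor set in $[1,1+\eps]$. Put $s_*:=(1+\frac34\hat\nu)^{-2}$. It has a logarithm in $\widehat M_+$, so $S:=s_*/\overline{s_*}\in\cS(M)$. Suppose that $S$ is the scattering function of a triple in $\cP(M)$. As in the proof of necessity, $s/s_*$ is constant. Hence $1/s\in\widehat M_+$, and $w:=|s|^{-2}=c\,|1+\frac34\hat\nu|^4$ with $c>0$.

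Fix $x=\frac12$, and let $X$ be the matrix with rows $e^{ikx}\bphi(x,k)^{\mathrm t}$ and $e^{-ikx}\by(x,k)^{\mathrm t}/s(k)$. Its entries lie in $\widehat M\cap H^\infty=\widehat M_+$, by \eqref{eq:phi} and Lemma~\ref{lem:jost}. Moreover, $\det X=1$, and \eqref{eq:phi} gives
\[
 \overline X=\mathcal GX,\qquad \mathcal G:=\begin{pmatrix}e^{-2ikx}&0\\-2iw&e^{2ikx}\end{pmatrix}.
\]

For a character $\chi$ of $M$, put $\mu^\chi(D):=\chi(\mu|_D)$. Then $|\mu^\chi|\le|\mu|$, and the transform of $\mu^\chi$ at $k$ is $\chi(e^{2ik\,\cdot}\mu)$. So $\mu\mapsto\mu^\chi$ is a unital endomorphism of $M$ that does not enlarge supports. By Proposition~\ref{pro:known}(ii), for each $z$ with $|z|\le1$ we can choose $\chi$ so that this endomorphism multiplies both $\nu$ and $\tilde\nu$ by $z$.

The identity $\mathcal G^\chi=(\overline X)^\chi(X^\chi)^{-1}$ is a canonical Wiener--Hopf factorization. Hence the Toeplitz operator with symbol $\mathcal G^\chi$ is invertible on $H^2\oplus H^2$. Let $T_z$ be the compression to $L^2(0,x)$ of convolution with the measure whose transform is $w^\chi$. Given $F\in L^2(0,x)$, we can choose $F_1\in H^2$ so that the Toeplitz operator sends $(\hat F,F_1)$ to $(0,-2i\widehat{T_zF})$; the term with $F_1$ cancels the part of the convolution on $(x,\infty)$. Therefore $T_z$ is bounded below.

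Only the part of the kernel in $(-x,x)$ matters for $T_z$, and this part is
\[
 c\,\bigl(\delta_0+\tfrac94z^2\,\nu*\tilde\nu+\tfrac{81}{256}z^4\,(\nu*\tilde\nu)^{*2}\bigr).
\]
For $z$ on the segment $[0,i]$, the operators $T_z$ are thus self-adjoint, invertible and norm continuous in $z$. As $T_0=cI$, it follows that $T_i$ is positive. But for $F\equiv1$, the quotient $\langle T_iF,F\rangle/(c\|F\|^2)$ tends to $1-\frac94+\frac{81}{256}<0$ as $\eps\to0$. This is a contradiction for small $\eps$.
\end{proof}

We close by listing the steps that recover $(u,p,\alpha)$ from $S\in\cS(\cN)$ when $\cN$ is symmetric.
\begin{itemize}
\item[(1)] Write $S=e^{i\hat\mu}$, and form $s_*$ and $h$ by \eqref{eq:sstar} and \eqref{eq:h}.
\item[(2)] Solve the linear equation \eqref{eq:krein} with the mollified kernel $h_\eps$, and set $A_\eps(x)=\Gamma_\eps(x,x)$.
\item[(3)] Form $Q_\eps$ by \eqref{eq:Q}, solve $G_\eps'=Q_\eps G_\eps$ with $G_\eps(\infty)=I$, and take the limit $H$ of $G_\eps^{\mathrm t}G_\eps$ as $\eps\to0$.
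\item[(4)] Find $u$ and $p$ from \eqref{eq:recover}, and $\alpha$ from \eqref{eq:alpha} with $a_1-ia_2=s_*(0)$.
\end{itemize}

\end{document}
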